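# Locality of Influence in Bayesian Regression Tree Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regression tree fits a separate constant in each cell of a partition, which suggests that an observation should affect only nearby predictions. However, the partition is learned from the same data, and one change at the root can rearrange everything below it. We prove that for Bayesian CART the suggestion is nevertheless correct. Suppose that there are at most $b$ balanced split rules per node and that the sample size is Poisson with mean $n\ge M^2$. Then deleting a randomly chosen observation changes a posterior draw only inside one cell with expected count at most $M$, except with probability $O((\log^2 b/\log M)^{1/8})$. The bound does not depend on $n$ and holds for every distribution of bounded responses. The model need not be correct and the posterior need not concentrate. It follows that an observation can be removed by redrawing one small subtree, and that leave-one-out cross-validation is consistent when $\log b=o(\sqrt{\log n})$, even if the tree overfits. We also construct priors for which these conclusions fail: a single tree with $\exp(O(\log^2 n))$ rules per node, and a sum of two trees with a bounded number of rules per node.

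## 1 Introduction

Bayesian CART (BCART; Chipman et al., 1998) and its sum-of-trees extension BART (Chipman et al., 2010) are standard tools for flexible regression. As with any fitted model, an analyst wants to know how much the conclusions depend on individual observations. The classical Bayesian approach compares the posterior with and without an observation, through a divergence (Johnson and Geisser, 1983), through the conditional predictive ordinate or CPO (Gelfand et al., 1992), or by reweighting posterior draws (Bradlow and Zaslavsky, 1997).

Pratola, George and McCulloch (2022) brought these tools to Bayesian trees. They asked whether the local form of a tree confines the effect of a problematic observation, and cautioned that this intuition may fail in high dimensions. Their reweighting schemes rely on locality, since they leave predictions unchanged outside a region around the deleted observation. For a single tree, locality is exact if the partition and the error variance are held fixed. But deletion also changes the posterior of those quantities, and tree partitions are a standard example of instability (Breiman, 1996).

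Existing theory does not settle the matter. Posterior concentration (Ročková and van der Pas, 2020) concerns settings in which the model recovers the regression function. Taddy et al. (2015) use a normal approximation to argue that the top splits of greedy trees are stable when one split is clearly best. Arsov et al. (2019) state a stability bound for decision trees, but their argument takes the partition to be unchanged by deletion. The distribution-free stability theorem of Soloff et al. (2024) requires bagging. For high-dimensional models, control of influence or of posterior correlations typically relies on convexity (Barbier et al., 2022; Cui, 2026) or on data generated from the prior (Barbier and Panchenko, 2022). This leaves two questions:

i. Is the influence of an observation on a Bayesian tree local when the model is wrong and the partition remains uncertain?

ii. Does locality survive high dimension, or the passage from one tree to a sum of trees?

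Our main result answers (i) affirmatively, for any branching prior with balanced splits and a moderate number of split rules. As far as we know, no comparable guarantee was available for an unbagged tree of unrestricted depth whose partition adapts to the responses. We answer (ii) negatively with two constructions. They show that locality does not follow merely from fitting constants on cells.

Section 2 describes the model, and Section 3 states the locality theorem. Section 4 applies it to case deletion and cross-validation. Section 5 gives three examples and Section 6 concludes. All proofs are in the Supplement.

## 2 Bayesian Regression Trees and Case Deletion

An observation $z=(x,y)$ has distribution $P$, scaled so that $Ey^2\le1$. The dataset $S$ consists of a Poisson($n$) number of independent observations, and $z,z'$ denote further independent draws from $P$. We write $S+z$ and $S-z_i$ for addition and deletion, and $S_A$ for the observations in a region $A$. The *size* of $A$ is its expected count, $|A|=nP(A)$. The Mecke formula (Last and Penrose, 2017, Chapter 4) states that, for nonnegative or integrable $F$,
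$$
E\sum_{z_i\in S}F(S-z_i,z_i)=n\,EF(S,z). \tag{1}
$$
Thus a statement about adding a new observation is also a statement about deleting an average one.

The working model is $y\sim N(g(x),\sigma^2)$, where $g$ is a regression tree. We do not assume that $P$ follows this model. The parameter $\Theta$ comprises the tree, its terminal values and $\sigma$. We write $f(z\mid\Theta)$ for the likelihood, $\pi(\cdot\mid S)$ for the posterior, and
$$
q(z\mid S)=\int f(z\mid\Theta)\,\pi(d\Theta\mid S)
$$
for the predictive density of $y$ at $x$. The CPO of $z_i$ is $q(z_i\mid S-z_i)$.

The prior on $\sigma$ is any distribution on an interval $[\sigma_0,\sigma_1]\subset(0,\infty)$. Independently, the tree has a *branching prior*. Each node is either terminal or splits its cell in two by one of at most $b\ge2$ rules. These decisions are made independently, with probabilities that may depend on the whole path from the root, and the tree is almost surely finite. Terminal values are independent normals with means in $[-1,1]$ and variances in $[0,1]$, which may also depend on the path. The prior does not depend on $S$, and no minimum node count is imposed.

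We assume that the rules are *balanced*: for some $\kappa\in(0,1/2]$, each child has at least $\kappa$ times the size of its parent.

The usual BCART prior splits a node at depth $\delta$ with probability $\alpha(1+\delta)^{-\beta}$, using a variable and cutpoint still available there. With $d$ predictors and $n_v$ cutpoints for each, it has $b\le dn_v$. It is balanced if every bin of every predictor has conditional probability at least $\kappa$ given the other predictors. For independent predictors with quantile cutpoints, $\kappa=1/(n_v+1)$.

Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\kappa,\sigma_0,\sigma_1$. Both $P$ and the prior may change with $n$.

## 3 Locality of Influence for Trees

### 3.1 Influence on the Trunk

For $M<n$, the *trunk* $\Theta_M$ consists of $\sigma$, the decisions at all nodes of size greater than $M$, and the values at those of these nodes that are terminal. The subtrees hanging from the trunk are its *branches*, in the terminology of Taddy et al. (2015). Each branch occupies a cell of size at most $M$.

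Given the trunk and the data, the branches are independent, and each depends only on $\sigma$ and the observations in its own cell. An observation can therefore affect distant predictions only through the trunk. We measure this effect by
$$
D_M(S,z)=D_{KL}\big(\pi(\Theta_M\in\cdot\mid S+z)\,\big\|\,\pi(\Theta_M\in\cdot\mid S)\big).
$$
The corresponding divergence $D(S,z)$ for the whole parameter is the Kullback-Leibler diagnostic of Pratola et al. (2022).

**Theorem 1:** Let $2\le M\le\sqrt n$ and put
$$
\varepsilon=\left(\frac{(\log b)^2}{\log M}\right)^{1/4}.
$$
Then $E[q(z\mid S)^2D_M(S,z)]\le C\varepsilon$. If $|y|\le1$ almost surely, then
$$
E\,D_M(S,z)\le C\varepsilon .
$$

The theorem says that influence has a finite range, measured in numbers of observations. The range depends on $b$ and on the accuracy required, but not on the sample size or the regression function. For the usual prior with fixed $n_v$, taking $M=\sqrt n$ gives locality whenever $\log d=o(\sqrt{\log n})$. For unbounded responses, the first bound implies that $D_M\to0$ in probability as $\varepsilon\to0$, provided the expected predictive log loss stays bounded.

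Poisson probabilities on $[n,n+\sqrt n]$ are of order $n^{-1/2}$, so the bounds also hold on average over the fixed sample sizes in this window. Some averaging is necessary. Take $y=1$ and $\sigma=1$, and give two stumps with $g\equiv1$ and $g\equiv0$ prior odds $e^{-N/2}$. At sample size exactly $N$, one more observation changes every prediction by a constant amount.

The proof compares case-deletion weights across scales. Suppose that the observations in a cell affect the posterior probability of using that cell. A suitable average of their weights is then correlated with a score measuring how strongly they favor the cell. The corresponding average over neighboring observations is uncorrelated with this score. The score is typically of order $\log b$, so the two averages must differ by order $1/\log b$, and this must happen at each of about $\log M$ scales. But averages over nested cells form an essentially bounded martingale, whose squared increments have a bounded sum. This is a contradiction once $\log M\gg(\log b)^2$.

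The entropy and martingale inequalities used here are standard. Excluding sensitivity of a random Gibbs measure through incompatible fluctuation bounds is in the spirit of Aizenman and Wehr (1990). The recursion for the marginal likelihood of a tree also resembles the hierarchical polymer of Derrida and Griffiths (1989), although competing splits here share the same data.

### 3.2 Outlying Responses

Theorem 1 concerns an observation drawn from $P$. If the responses contain some continuous noise, it extends to outliers lying well outside the range of the data.

**Corollary 1:** Suppose $|y|\le1$ and that, for some fixed $c_*>0$, the conditional law of $y$ given $x$ has density at least $c_*$ on an interval of length $c_*$, which may depend on $x$. Then for every fixed $R$,
$$
E\sup_{|y^*|\le R}D_M\big(S,(x,y^*)\big)\longrightarrow0\qquad\text{as }\varepsilon\to0,
$$
uniformly over $n$, $P$ and the prior.

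## 4 Adjusting and Assessing Predictions

### 4.1 Deleting an Observation Locally

Theorem 1 justifies the following local alternative to refitting.

**Corollary 2:** Suppose $|y|\le1$, and draw $\Theta$ from $\pi(\cdot\mid S+z)$. If $x$ lies in a branch with cell $A$, redraw that branch from its posterior given $\sigma$ and $S_A$. Otherwise leave $\Theta$ unchanged. The expected total variation distance between the law of the result and $\pi(\cdot\mid S)$ is at most $C\sqrt\varepsilon$.

In particular, draws from the full and case-deleted posteriors can be coupled to agree outside one cell of size at most $M$, except with probability $C\sqrt\varepsilon$. The region to be corrected is a branch, which can be larger than the terminal node containing the observation.

### 4.2 Consistency of the CPO Score

Leave-one-out cross-validation (Watanabe, 2010; Vehtari et al., 2017) estimates the predictive score $\mathcal L$ of the fitted model by $\widehat{\mathcal L}$, where
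$$
\mathcal L=\int\log q(z\mid S)\,P(dz),\qquad 
\widehat{\mathcal L}=\frac1n\sum_{z_i\in S}\log q(z_i\mid S-z_i).
$$
Its accuracy is governed by the influence of one observation on the prediction of an unrelated one. Bayes' rule gives
$$
\frac{q(z'\mid S+z)}{q(z'\mid S)}
=1+\frac{\operatorname{Cov}\big(f(z\mid\Theta),f(z'\mid\Theta)\mid S\big)}{q(z\mid S)\,q(z'\mid S)}. \tag{2}
$$
We call the expected squared logarithm of this ratio the *global influence*, and denote it by $J$.

**Theorem 2:** For any Bayesian model with conditionally independent observations and bounded $\log q$,
$$
E(\widehat{\mathcal L}-\mathcal L)^2=\frac1nE\big[\log^2q(z\mid S)\big]+J. \tag{3}
$$
For the model of Section 2 with $|y|\le1$ and $n\ge4$, both sides are at most $C((\log b)^2/\log n)^{1/4}$.

Identity (3) is an instance of the Poisson-Skorohod isometry (see Privault, 2009), whose Gaussian counterpart was applied to risk estimation by Bellec and Zhang (2021). It shows that the CPO score is consistent in mean square exactly when global influence vanishes. The new part of Theorem 2 is the bound for trees.

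## 5 Examples

### 5.1 Influence That Is Large but Local

Theorem 1 would be unsurprising if influence always vanished in large samples. It does not, even under the usual prior.

**Proposition 1:** Let $x$ be uniform on $\{-1,1\}^d$, where $2\log_2n\le d\le n$, and let $y$ be an independent uniform sign. Use the usual tree prior with fixed $\alpha\in(0,1)$ and $\beta\ge0$, terminal priors $N(0,\tau^2)$ with fixed $\tau\in(0,1]$, and a fixed positive density for $\sigma$ on $[\sigma_0,1]$. If $\sigma_0$ is a sufficiently small constant, then $\liminf_n E\,D(S,z)\ge1/32$.

Here the tree overfits, and the average Kullback-Leibler diagnostic stays bounded away from zero. Yet when $\log d=o(\sqrt{\log n})$, that influence is confined to one branch and the CPO score is consistent.

### 5.2 A Single Tree with Many Rules

The restriction on $b$ cannot be removed.

**Theorem 3:** Along $n=2^L$ there are models as in Section 2, with $|y|\le1$, $\sigma=1$, $\kappa=1/2$ and $b\le\exp(C\log^2n)$, for which $\liminf J>0$.

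By (3), cross-validation is inconsistent for these models. Over balanced branching priors, uniform locality therefore ends somewhere between $\log b\asymp(\log n)^{1/2}$ and $\log b\asymp(\log n)^2$.

The example also shows that some balance condition is needed. If rules may leave one child empty, a choice among $b$ rules can be encoded as a chain of binary choices among such empty splits.

### 5.3 A Sum of Two Trees

One might expect a sum of trees to be at least as stable as a single tree. This is false in general.

**Theorem 4:** There are constants $b$ and $\sigma$ such that the following holds along a sequence $n\to\infty$. The predictors are $O(\log n)$ independent uniform signs, and $|y|\le1$. There is a branching prior with $\kappa=1/2$ and at most $b$ rules per node such that, when $g$ is the sum of two independent trees from this prior, $\liminf J>0$.

With one tree from the same prior and the same data, Theorem 2 gives $J\to0$. The second tree matters because its cells cut across those of the first, so a change in one cell can pass back and forth between the trees and spread through the domain.

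## 6 Conclusion

For a single Bayesian tree with a moderate number of balanced rules, influence is local whatever the distribution of the bounded response. This supports local correction of influential observations and the use of the CPO score. Locality can fail when there are many rules, and it can already fail for two trees.

The rate in Theorem 1 is logarithmic, so it does not give a practical choice of $M$. The counterexamples use specially constructed priors with fixed terminal values. We have not determined whether the default BART prior admits global influence, or where the threshold for a single tree lies between our two bounds. Theorem 4 shows that any locality theorem for BART must use more than its branching and additive structure.

## Supplement

Except in identity (3), we multiply $f$ and $q$ by a constant so that
$$
f(z\mid\Theta)=\frac{\sigma_0}{\sigma}\exp\Big(-\frac{(y-g(x))^2}{2\sigma^2}\Big)\in(0,1].
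$$
Unless stated otherwise, $\Theta\sim\pi(\cdot\mid S)$ and $z$ is independent of $(S,\Theta)$. We abbreviate $q(z\mid S)$ to $q$.

If the responses in $S$ lie in $[-1,1]$, then given $S$, the tree structure and $\sigma$, the value $g(x)$ is normal with mean in $[-1,1]$ and variance at most one. Jensen's inequality then gives
$$
q\big((x,y^*)\mid S\big)\ge\frac{\sigma_0}{\sigma_1}\exp\Big(-\frac{(|y^*|+1)^2+1}{2\sigma_0^2}\Big). \tag{4}
$$

### S.1 Proof of Theorem 1

Put $G_M=E[f(z\mid\Theta)\mid\Theta_M,S,z]-q$. Adding $z$ multiplies the posterior of the trunk by $1+G_M/q$. Kullback-Leibler divergence is at most chi-squared divergence, so
$$
q^2D_M(S,z)\le E[G_M^2\mid S,z]. \tag{5}
$$
In view of (4), both assertions follow from
$$
EG_M^2\le C\varepsilon. \tag{6}
$$
Since $|G_M|\le1$, we may assume that $\log M\ge C_1(\log b)^2$ for a large constant $C_1$.

**Step 1: scales, labels and scores.** Let $M_k=M(\kappa/2)^k$, and let $K$ be the largest integer with $M_K\ge\sqrt M$. Then $c\log M\le K\le C\log M$.

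Give each observation an independent uniform mark in $[0,1]$, which the likelihood ignores. Extend the tree below each terminal node by repeatedly bisecting the range of the mark. For $0\le k\le K$, let $\Lambda_k$ be the partition into maximal cells of this extended tree having size at most $M_k$. These cells have sizes in $(\kappa M_k,M_k]$, so there are at most $r_k=n/(\kappa M_k)$ of them. Their nodes are determined by fewer than $r_k$ successive decisions with at most $b+1$ outcomes each. Hence there are at most $(b+1)^{r_k}$ possibilities for them. For $k\ge1$, each $A\in\Lambda_k$ lies in a cell $A^+\in\Lambda_{k-1}$, and $|A^+|>\kappa M_{k-1}\ge2|A|$.

Divide $[-2M,2M]$ into $O(M^2)$ intervals of length at most $1/M$, and add the two remaining half-lines. Let $\tilde f(z\mid\Theta)$ be the infimum of the likelihood as the terminal value ranges over the interval containing $g(x)$. Then $0\le\tilde f\le f$, and $f-\tilde f\le C/M$ whenever $|y|\le M$. Since $Ey^2\le1$,
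$$
E(f-\tilde f)\le C/M. \tag{7}
$$

The *label* $a$ of a cell $A\in\Lambda_k$ records $\sigma$ and the corresponding node of the extended tree, including its path from the root. If this node lies strictly below a terminal node, the label also records the interval containing that terminal value. Let $\Omega_k$ be the set of labels at level $k$, which is a function of $\Theta_{M_k}$. For $z\in A$, the quantity
$$
q_a(z)=E[\tilde f(z\mid\Theta)\mid\Theta_{M_k},S,z]
$$
depends only on $a$, $z$ and $S_A$. If $A$ is the cell of a branch, this follows from the conditional independence of the branches. Otherwise the label determines $\tilde f$ on $A$.

Let $da$ be the product of the prior on $\sigma$ and counting measure on the rest of the label. Define $p_a(S)$ as the posterior density of $\sigma$ relative to its prior, multiplied by $\pi(a\in\Omega_k\mid\sigma,S)$. When $a$ is the label of the cell containing $z$, the triple $(a,z,S)$ has law
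$$
p_a(S)\,1_A(z)\,da\,P(dz)\Pr(dS). \tag{8}
$$
This is the meaning of $a$ in the expectations below, except when it is an index of summation or integration. For each fixed label, integrate out the data outside $A$ to define
$$
\rho_a(S_A)=\frac{E[p_a(S)\mid S_A]}{E\,p_a(S)}.
$$
Labels with $Ep_a(S)\in\{0,\infty\}$ almost surely do not occur. For the others, $\rho_a$ is positive and has mean one.

Fix $h\ge4$, and let the score $U_a(S_A)$ be $\log\rho_a(S_A)$ clipped to $[-h,h]$. Let $B_k$ be the event that $|\log\rho_a(S_A)|>h-2$, and put
$$
I_k=E\big[q_a(z)\{U_a(S_A+z)-U_a(S_A)\}\big].
$$
We bound $I_k$ from above on average over $k$, and from below in terms of the influence on the trunk.

**Step 2: the upper bound.** We claim that
$$
\frac1K\sum_{k=1}^KI_k\le\frac{Ch}{\sqrt K}. \tag{9}
$$
The case-deletion weight $w_i=q(z_i\mid S-z_i)/f(z_i\mid\Theta)$ satisfies $w_i\,\pi(d\Theta\mid S)=\pi(d\Theta\mid S-z_i)$. Define a random signed measure by
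$$
\nu(A)=\sum_{z_i\in S_A}w_i\tilde f(z_i\mid\Theta)-n\int_A\tilde f(z\mid\Theta)\,P(dz).
$$
Each summand lies in $[0,1]$. By (1), for any region $A$ determined by $\Theta$ and any bounded function $U$,
$$
E[U(\Theta,S)\nu(A)]=nE\big[1_A(z)\tilde f(z\mid\Theta)\{U(\Theta,S+z)-U(\Theta,S)\}\big].
$$
Apply this with $U_a$ and the cell $A$. Apply it again with $U_a|A|/|A'|$ and the region $A'=A^+\setminus A$, where the right side vanishes because observations in $A'$ do not change $U_a$. Subtracting and summing over cells gives
$$
nI_k=E\sum_{a\in\Omega_k}|A|\,U_a(S_A)\Big(\frac{\nu(A)}{|A|}-\frac{\nu(A')}{|A'|}\Big).
$$
Let $\xi_k(z)=\nu(A)/|A|$ for $z\in A\in\Lambda_k$. On $A$, the difference in parentheses equals $(\xi_k-\xi_{k-1})|A^+|/|A'|$, and $|A^+|/|A'|\le2$. Therefore
$$
I_k\le2h\,E|\xi_k-\xi_{k-1}|.
$$

Given $(\Theta,S)$, the sequence $\xi_0(z),\dots,\xi_K(z)$ is a martingale. Its last term satisfies $-1\le\xi_K\le N(A)/|A|$ on $A\in\Lambda_K$, where $N(A)$ is the number of observations in $A$. Split it into the martingales with last terms $\min(\xi_K,2)$ and $(\xi_K-2)_+$. The expected squared increments of the first sum to at most four. Each increment of the second has expected absolute value at most $2E(\xi_K-2)_+$. Hence
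$$
\frac1K\sum_{k=1}^KE|\xi_k-\xi_{k-1}|\le\frac2{\sqrt K}+\frac2n\,E\sum_{A\in\Lambda_K}(N(A)-2|A|)_+ .
$$
For a fixed region, $Ee^{(N(A)-2|A|)_+}\le1+e^{(e-3)|A|}\le2$. So for a fixed partition, the exponential of the last sum has mean at most $2^{r_K}$. Summing over the possible partitions and applying Jensen's inequality bounds the last expectation by $r_K\log(2b+2)$. The last term is thus at most $C\log b/\sqrt M\le C/\sqrt K$, which proves (9).

**Step 3: clipping is rare.** We claim that
$$
\frac1K\sum_{k=1}^K\Pr(B_k)\le\frac{C\log b}{h}. \tag{10}
$$
By (8) and the definition of $\rho_a$,
$$
\Pr(\rho_a<e^{2-h})\le e^{2-h}\int\frac{|A|}{n}Ep_a(S)\,da=e^{2-h}.
$$
For the other tail, Markov's inequality gives
$$
\Pr(\rho_a>e^{h-2})\le\frac{M_k}{n(h-2)}\,E\sum_{a\in\Omega_k}\log^+\rho_a(S_A).
$$
If $\Omega_k$ were independent of $S$, then given $\Omega_k$ the variables $\rho_a(S_A)$ would be independent with mean one. The product $\prod_a\max(1,\rho_a)$ would then have mean at most $2^{r_k}$. Write $\mathrm{MI}$ for mutual information. The inequality $E_Q\phi\le D_{KL}(Q\|Q')+\log E_{Q'}e^\phi$, applied to the joint and product laws of $(\Omega_k,S)$, yields
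$$
E\sum_{a\in\Omega_k}\log^+\rho_a\le\mathrm{MI}(\Omega_k;S)+r_k\log2 .
$$
Let $t_k$ be the number of terminal nodes of size greater than $M_k$. Bounding the entropy of the nodes and intervals in the labels gives
$$
\mathrm{MI}(\Omega_k;S)\le\mathrm{MI}(\sigma;S)+r_k\log(b+1)+C(\log M)\,Et_k .
$$
Summing a geometric series for each terminal node shows that $\sum_kM_kt_k\le2n$.

It remains to bound $\mathrm{MI}(\sigma;S)$. Given the tree structure and $\sigma$, the response vector is normal under the model. Its means lie in $[-1,1]$, and its covariance is $\sigma^2$ times the identity plus a fixed positive semidefinite matrix. Its log density is therefore Lipschitz in $\sigma$ with constant $W=C\sum_i(1+y_i^2)$. This remains true after mixing over trees. Divide $[\sigma_0,\sigma_1]$ into $\lceil n\rceil$ equal intervals. Let $Q$ choose uniformly among those with positive prior mass, and then draw from the prior restricted to the chosen interval. The posterior of $\sigma$ has density at most $\lceil n\rceil e^{CW/n}$ relative to $Q$. Hence
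$$
\mathrm{MI}(\sigma;S)\le ED_{KL}(\pi(\sigma\in\cdot\mid S)\|Q)\le C\log n.
$$

Combining these bounds, the average of the upper tail probabilities is at most
$$
\frac Ch\Big(\frac{M\log n}{n}+\log b+\frac{\log M}{K}\Big)\le\frac{C\log b}{h}.
$$
This proves (10).

**Step 4: the lower bound.** For $z\in A$, Bayes' rule and $\tilde f\le f$ give
$$
p_a(S+z)\ge p_a(S)\,q_a(z)/q(z\mid S).
$$
Let $E'$ denote conditional expectation given $(a,z,S_A)$ under (8), and put $\ell=\log\{\rho_a(S_A+z)/\rho_a(S_A)\}$. Since $q_a$ does not depend on the data outside $A$, integrating those data out gives $e^\ell\ge q_aE'[1/q]$. By Jensen's inequality,
$$
q_ae^{-\ell/2}\le\sqrt{q_a}\,(E'[1/q])^{-1/2}\le\sqrt{q_a}\,E'\sqrt q .
$$
Considering $\ell\le0$ and $\ell>0$ separately shows that
$$
U_a(S_A+z)-U_a(S_A)\ge\min(\ell,2)-2\cdot1_{B_k}\ge2(1-e^{-\ell/2})-2\cdot1_{B_k}.
$$
Multiply by $q_a\in[0,1]$ and take expectations. Using (7),
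$$
\begin{aligned}
I_k+2\Pr(B_k)&\ge2E[q_a-\sqrt{q_aq}]\\
&=E(\sqrt{q_a}-\sqrt q)^2+E(q_a-q)\\
&\ge\tfrac14E(q_a-q)^2-C/M .
\end{aligned}
$$

Finally, $\Theta_M$ is a function of $\Theta_{M_k}$. Jensen's inequality and (7) give, for every $k$,
$$
EG_M^2\le EG_{M_k}^2\le2E(q_a-q)^2+C/M\le8I_k+16\Pr(B_k)+C/M.
$$
Averaging over $k$ and using (9) and (10), we obtain
$$
EG_M^2\le C\Big(\frac h{\sqrt K}+\frac{\log b}{h}+\frac1M\Big).
$$
The choice $h=4+K^{1/4}\sqrt{\log b}$ proves (6). ∎

### S.2 Proofs of the Corollaries and Theorem 2

**Corollary 1.** Given $(S,\Theta_M,x)$, regard $G_M$ as a function of the response. It is a constant multiple of a difference of normal mixtures. It therefore extends to an entire function satisfying $|G_M(w)|\le2\exp((\operatorname{Im}w)^2/(2\sigma_0^2))$.

Consider any sequence of entire functions obeying this bound whose squared integrals, over intervals of length $c_*$ in $[-1,1]$, tend to zero. By Montel's theorem, every subsequence has a further subsequence along which the intervals converge and the functions converge locally uniformly. The limit vanishes on an interval, and hence everywhere. So the whole sequence tends to zero uniformly on $[-R,R]$.

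By (6), the squared integral of $G_M$ over the interval in the hypothesis has mean at most $C\varepsilon/c_*$. Consequently $\sup_{|y^*|\le R}|G_M(y^*)|\to0$ in probability as $\varepsilon\to0$, uniformly over models. This supremum is at most one, so (4) and (5) complete the proof. ∎

**Corollary 2.** The result of the procedure has its trunk distributed according to $\pi(\cdot\mid S+z)$. Given the trunk, all its branches have their conditional law under $\pi(\cdot\mid S)$. Its total variation distance from $\pi(\cdot\mid S)$ therefore equals the distance between the two trunk posteriors. Pinsker's inequality bounds this by $\sqrt{D_M/2}$, and Theorem 1 applies. ∎

**Theorem 2.** Put $u(S,z)=\log q(z\mid S)$. Expanding the square and applying (1) to single and double sums gives
$$
\begin{aligned}
E(\widehat{\mathcal L}-\mathcal L)^2=\frac1nEu(S,z)^2
+E\big[&u(S+z',z)u(S+z,z')\\
&-2u(S,z)u(S+z,z')+u(S,z)u(S,z')\big].
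\end{aligned}
$$
By exchangeability of $z$ and $z'$, the second expectation is
$$
E\big[\{u(S+z',z)-u(S,z)\}\{u(S+z,z')-u(S,z')\}\big].
$$
The two factors are equal because the right side of (2) is symmetric. This proves (3).

For a single tree, take $M=\sqrt n$. Given the trunk, adding $z$ does not change the conditional mean of $f(z'\mid\Theta)$ unless $x$ and $x'$ share a branch. Hence
$$
|q(z'\mid S+z)-q(z'\mid S)|\le\sqrt{D_M(S,z)/2}+\pi(x,x'\text{ share a branch}\mid S+z).
$$
The last term lies in $[0,1]$ and has mean at most $M/n$. By (4), $J\le C(ED_M+n^{-1/2})$, and the first term in (3) is at most $C/n$. Theorem 1 completes the proof. ∎

### S.3 Proof of Proposition 1

Choose $L$ so that $n2^{-L}$ lies between $\frac18\log_2d$ and $\frac14\log_2d$. Split on the first $L\le d/2$ predictors in turn. In a resulting cell with at most $\frac12\log_2d$ observations, the probability that no remaining predictor equals $y$ on all of them is at most $e^{-\sqrt d/2}$. Thus all but $o_P(n)$ observations lie in cells having such a predictor. Split each of these cells on that predictor, and split the other cells arbitrarily.

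This tree has $O(n/\log d)$ nodes, and each decision has log prior probability at least $-C\log d$, where $C$ depends only on $\alpha,\beta$. Restrict each terminal value to within $\sigma_0$ of the value of its last split variable, and restrict $\sigma$ to $[\sigma_0,2\sigma_0]$. These restrictions have prior probability $e^{-o(n)}$. Under them, all but $o_P(n)$ observations have $f\ge e^{-1/2}/2$, and the others have $f$ bounded below in terms of $\sigma_0$. So, with probability tending to one, the marginal likelihood is at least $e^{-C_2n}$, where $C_2$ depends only on $\alpha,\beta$.

Let $N$ be the number of observations. A parameter with residual sum of squares at least $N/2$ has likelihood at most
$$
\big(\sigma_0\sigma^{-1}e^{-1/(4\sigma^2)}\big)^N\le\sigma_0^N .
$$
If $\log(1/\sigma_0)>C_2$, such parameters have vanishing posterior probability.

Consider the loss $\min\{(y-g(x))^2,4\}$. By (1), its mean is at most $1/2+o(1)$ when $\Theta\sim\pi(\cdot\mid S+z)$. Its mean is at least one when $\Theta\sim\pi(\cdot\mid S)$, because $y$ is then a sign independent of $g(x)$. The expected total variation distance between the two posteriors is therefore at least $1/8-o(1)$. Pinsker's and Jensen's inequalities give the result. ∎

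### S.4 Proof of Theorem 3

The construction adapts the probability cascades of Ruelle (1987). For $0<\alpha<1$, call $(\Gamma_k^{-1/\alpha})_{k\ge1}$ an *$\alpha$-process*, where the $\Gamma_k$ are the arrival times of a unit-rate Poisson process. Tilting a law by $Y$ means multiplying it by $Y/EY$. We use the following standard facts (Pitman and Yor, 1997; Panchenko, 2013, Chapter 2).

(a) Attach independent, identically distributed marks to an $\alpha$-process $(\omega_k)$. Let $Y_k>0$ be a fixed function of the $k$th mark, with $EY^\alpha<\infty$. After reordering, the points $u_k=\omega_kY_k/(EY^\alpha)^{1/\alpha}$ form an $\alpha$-process. Their marks are independent of the points and of each other, with the original law tilted by $Y^\alpha$.

(b) If $Z=\sum_ku_k$ is the sum of an $\alpha$-process and $0\le s<\alpha$, then
$$
EZ^s=\Gamma(1-\alpha)^{s/\alpha}\frac{\Gamma(1-s/\alpha)}{\Gamma(1-s)},\qquad
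\frac{E[Z^s\sum_k(u_k/Z)^2]}{EZ^s}=\frac{1-\alpha}{1-s}.
$$

**The model.** We first allow infinitely many rules. The predictors include $L$ independent uniform signs, called the *address*, each repeated in infinitely many identical copies. They also include independent uniform signs $x_\gamma$ for $\gamma\in\mathbb N^{L+1}$.

At depth $\ell<L$, rule $k$ splits on the $k$th copy of address sign $\ell+1$. At depth $L$, rule $k$ splits on $x_\gamma$, where $\gamma$ lists the rule indices along the path and ends with $k$. The two children are then terminal, each with value equal to its sign $x_\gamma$. Take $y=1$ and $\sigma=1$, so that $f$ is proportional to $e^{g(x)}=\cosh1+g(x)\sinh1$. By (2), it suffices to bound $E[\operatorname{Cov}(g(x),g(x')\mid S)^2]$ away from zero.

Let $\alpha_\ell=1/4+\ell/(4L)$. Give each node $v$ at depth $\ell\le L$ an independent $\alpha_\ell$-process $\omega_{v,k}=\Gamma_{v,k}^{-1/\alpha_\ell}$. Give each tree prior probability proportional to the product of the weights of its rules. Normalizing recursively shows that this is a branching prior. For now, expectations include the weights.

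The total unnormalized posterior weight below $v$ is $Z_v=\sum_k\omega_{v,k}Y_{v,k}$. For $\ell<L$, $Y_{v,k}$ is the product of the totals at the two children. For $\ell=L$, it is the product of $e^{x_\gamma}$ over the observations in the cell. The posterior selects rule $k$ with probability $p_k=\omega_{v,k}Y_{v,k}/Z_v$.

Condition on the addresses in $S$. Mark each rule with the weights and predictor values used by it and below it. At each node, these marks are independent and identically distributed, and for $\ell<L$ the two children contribute independent parts. By (a), (b) and backward induction, $Z_v$ is a constant multiple of the sum of an $\alpha_\ell$-process. In particular it is finite.

Now draw a tree from the posterior. By (a), the mark selected at the root has law tilted by $Y^{\alpha_0}$. Its two children are therefore independent, each with law tilted by its own $Z^{\alpha_0}$. This tilt involves only the child's points $u_k$, and not their marks, so the argument can be repeated. Thus every selected node at depth $\ell\ge1$ has law tilted by $Z_v^{\alpha_{\ell-1}}$, and its selected mark has law tilted by $Y^{\alpha_\ell}$.

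**Global influence.** Fix an address and a node on its path. Let $O$ be the conditional probability that two independent posterior draws below that node use the same indices along the address. Then $O=\sum_kp_k^2O_k$, where $O_k$ is the same quantity at the appropriate child, or one at depth $L$. By (a) and (b), the tilted mean of $O$ at depth one is
$$
\prod_{\ell=1}^L\frac{1-\alpha_\ell}{1-\alpha_{\ell-1}}=\frac23 .
$$

Given the addresses of $x$ and $x'$, we have $\operatorname{Cov}(g(x),g(x')\mid S)=\sum_{\gamma,\gamma'}c_{\gamma\gamma'}x_\gamma x'_{\gamma'}$. Here $c_{\gamma\gamma'}$ is the posterior covariance of the indicators that $\gamma$ is used for $x$ and $\gamma'$ for $x'$. Averaging the square over these signs gives $\sum c_{\gamma\gamma'}^2$.

With probability $1/2$, the first address signs of $x$ and $x'$ differ. In that case, if $\gamma$ and $\gamma'$ both begin with $k$, then $c_{\gamma\gamma'}$ is $p_k(1-p_k)$ times the product of their conditional probabilities given root rule $k$. Hence
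$$
E[\operatorname{Cov}(g(x),g(x')\mid S)^2]\ge\frac12\Big(\frac23\Big)^2E\sum_kp_k^2(1-p_k)^2. \tag{11}
$$
The $p_k$ here are the normalized points of a $1/4$-process, so the right side is a positive constant.

**Truncation.** At a selected node of depth $\ell$, write $\alpha=\alpha_\ell$. The selected index $k$ satisfies $\Gamma_{v,k}=Wu^{-\alpha}$, where $u$ is its point in (a) and $W=Y_{v,k}^\alpha/EY^\alpha$. We bound the two factors separately.

Let $Z$ be the sum of the points in (a), and $Z_-$ the sum of those below $n^{-16}$. Before tilting, $EZ_-\le n^{-8}$ and $\Pr(Z\ge1)\ge1/2$. For $\ell\ge1$ and $s=\alpha_{\ell-1}\in[1/4,1/2]$, it follows that
$$
\Pr(u<n^{-16})=\frac{E[Z^{s-1}Z_-]}{EZ^s}\le2EZ_-^s\le2n^{-2}.
$$
At the root, the law of $u$ does not depend on $n$, so this probability is $o(1)$.

For $\ell<L$, put $\delta=1/(4L)$. Then $1-\alpha(1+\delta)/\alpha_{\ell+1}\ge1/(4L)$. Apply (b) to each child, using $1\le\Gamma(t)\le1/t$ on $(0,1]$. This gives $EW^{1+\delta}\le(4L)^2$ before tilting. Since the selected mark is tilted by $W$,
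$$
\Pr(W>n^{12L})\le16L^2n^{-3}.
$$
For $\ell=L$, we have $W\le e^{N(A)}$. With probability tending to one, all $n$ cells at this depth contain at most $L$ observations, and then $W\le n^{12L}$.

A tree has fewer than $2n$ internal nodes. So, with probability tending to one, every selected index satisfies $\Gamma_{v,k}\le n^{12L+8}$. Put $b=2n^{12L+8}$. At most $2(2b)^L$ internal nodes can be reached with indices at most $b$, and each has $\Pr(\Gamma_{v,b}\le b/2)\le e^{-cb}$. By a union bound and induction from the root, all selected indices are at most $b$ with probability tending to one.

Conditioning the prior on this event gives a branching prior with $b\le\exp(C\log^2n)$ rules per node, which uses finitely many predictors. The posterior changes by $o(1)$ in expected total variation, so (11) persists up to $o(1)$. Finally, fix a realization of the weights for which the conditional expectation is at least its average. ∎

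### S.5 Proof of Theorem 4

We show that vanishing global influence would force the model to fit the data better than any of its parameter values can. This is a version of the entropy obstruction familiar from spin glasses (Sherrington and Kirkpatrick, 1975).

**Constants.** Let $\zeta_1,\dots,\zeta_b$ be independent standard normals, with $b$ fixed so large that $E\max_a\zeta_a\ge1.3\sqrt{\log b}$. For probabilities $p_a\propto e^{\lambda\zeta_a}$, put $Q(\lambda)=E\sum_ap_a^2$. This function is continuous. It is also nondecreasing for $\lambda\ge0$, because $\sum_ap_a^2=e^{\psi(2\lambda)-2\psi(\lambda)}$ with $\psi(\lambda)=\log\sum_ae^{\lambda\zeta_a}$ convex. Gaussian integration by parts, and the bound $\log b$ on the entropy of $p$, give
$$
\lambda(1-Q(\lambda))=E\sum_ap_a\zeta_a\ge E\max_a\zeta_a-\frac{\log b}{\lambda}.
$$
Fix $\lambda=10\sqrt{\log b}$, so that $Q(\lambda)\le0.88$. For a small constant $\theta>0$ to be chosen, set
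$$
t=\tanh\theta,\quad\sigma^2=\frac1{4\theta},\quad\Delta=\frac{\lambda^2}{\theta^2},\quad V=2^L,\quad n=\Delta V.
$$

**The model.** The predictors are independent uniform signs. Of these, $L$ specify one of $V$ rows and another $L$ specify one of $V$ columns. The rest are $w,w',u_1,\dots,u_b,u'_1,\dots,u'_b$. The response is $y=(w+w')/2$.

A tree is a row tree or a column tree with equal probability. A row tree splits on all the row signs. In row $r$ it then splits on $u_{s_r}$, with $s_r$ uniform on $\{1,\dots,b\}$, and finally on $w$. Its terminal values are $(w+u_{s_r})/2$. A column tree is defined in the same way, with terminal values $(w'-u'_{s_c})/2$ in column $c$.

For one tree of each kind, the squared residual is $(1-v_z)/2$, where $v_z=u_{s_r}u'_{s_c}$, and its mean is $1/2$. For two trees of the same kind, the mean squared residual is at least one. There are at most $4b^{2V}$ pairs of trees. If $\Delta$ is large, Chernoff and union bounds show that, with probability tending to one, all mixed pairs have residual sum of squares at most $0.6n$ and all other pairs have at least $0.9n$.

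Up to $o_P(1)$ in total variation, the posterior of $g$ is therefore given by the following distribution on the $2V$ indices $s_j$:
$$
\pi(s\mid S)\propto\prod_{z_i\in S}(1+tv_{z_i}).
$$
We work with this distribution, and write $\langle\cdot\rangle$ for its mean.

**The fit is limited.** For fixed $s$, the $v_{z_i}$ are independent uniform signs. The sub-Gaussian maximal inequality gives
$$
\frac1nE\sum_i\langle v_{z_i}\rangle\le\frac1n\sqrt{2n\cdot2V\log b}=\frac\theta5 .
$$
Let $m=\langle v_z\rangle$ for a new observation, and note that $Em=0$. By (1), the left side equals
$$
E\frac{m+t}{1+tm}=E\frac{t(1-m^2)}{1+tm}.
$$
Consequently
$$
\frac{t}{1+t}(1-Em^2)\le\frac\theta5 . \tag{12}
$$
Averaging over the new signs and using symmetry, for any fixed row $r$ and column $c$ we also have
$$
Em^2=E\sum_{a,a'}\pi(s_r=a,s_c=a'\mid S)^2. \tag{13}
$$

**Vanishing influence implies independence.** Suppose that $J\to0$ along a subsequence, with $\theta$ fixed. By (2), $E[\operatorname{Cov}(v_z,v_{z'}\mid S)^2]\to0$. Average over the signs of $z$ and $z'$, whose products are orthonormal. This shows that the index pairs $(s_r,s_c)$ at two independent random positions are asymptotically independent under $\pi$. Let $\Sigma$ be the posterior covariance matrix of all the indicators $1\{s_j=a\}$. Marginalizing gives $E\|\Sigma\|_F^2=o(V^2)$.

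Fix $r$ and $c$. Let $\pi^\circ$ be the posterior of the other indices after removing all observations in row $r$ or column $c$, and let $\Sigma^\circ$ be its covariance matrix. If $N$ observations are removed, the density of $\pi^\circ$ relative to the corresponding marginal of $\pi$ is at most $e^{2\theta N}$. All variances increase by at most this factor. So $\Sigma^\circ$ is dominated, in the positive semidefinite order, by $e^{2\theta N}$ times a submatrix of $\Sigma$. Since $N=O_P(1)$, we obtain $\|\Sigma^\circ\|_{\rm op}=o_P(V)$.

For any event $B$,
$$
\sum_{j,a}\operatorname{Cov}_{\pi^\circ}(1_B,1\{s_j=a\})^2\le\|\Sigma^\circ\|_{\rm op}.
$$
By induction, the indices of any fixed number of randomly chosen rows and columns are therefore asymptotically independent under $\pi^\circ$. This passage from pairwise to joint independence follows Bapst and Coja-Oghlan (2016).

**Independence implies too good a fit.** The removed observations are independent of $\pi^\circ$. With probability tending to one, none lies in both row $r$ and column $c$. Those in row $r$ lie in independent uniform columns, and those in column $c$ lie in independent uniform rows. Restoring them, and using the independence just proved, gives
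$$
\pi(s_r=a,s_c=a'\mid S)=p_ap'_{a'}+o_P(1),\qquad
p_a\propto\prod_{i\text{ in row }r}(1+t\,u_{i,a}h_i).
$$
Here $h_i\in[-1,1]$ is the mean of $u'_{i,s_{c_i}}$ under $\pi^\circ$, where $c_i$ is the column of observation $i$. The vector $p'$ is defined symmetrically.

Condition on everything except the signs $u$ of the observations in row $r$ and the signs $u'$ of those in column $c$. Then $p$ and $p'$ are independent. Moreover $p_a\propto e^{X_a}$, where the variables $X_a=\sum_iu_{i,a}\operatorname{artanh}(th_i)$ are independent and identically distributed, with coefficients at most $\theta$ in absolute value.

The Wasserstein distance between a sum $\sum_i\eta_iu_i$ of independent uniform signs and $N(0,\sum_i\eta_i^2)$ is at most $\sum_i|\eta_i|^3/\sum_i\eta_i^2$ (Goldstein, 2010), which here is at most $\theta$. The function $\sum_ap_a^2$ is Lipschitz in $(X_a)$, and $Q$ is nondecreasing. Hence the conditional mean of $\sum_ap_a^2$ is at most $Q(\theta\sqrt{N_r})+C_b\theta$, where $N_r\sim\text{Poisson}(\Delta)$ is the row count and $C_b$ depends only on $b$. The same holds for $p'$.

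As $\theta\to0$, we have $\theta\sqrt{N_r}\to\lambda$ in probability. By (13), along the subsequence,
$$
\limsup Em^2\le0.88^2+e(\theta),
$$
where $e(\theta)\to0$ as $\theta\to0$ and $e$ does not depend on the subsequence. Since $1-0.88^2=0.2256>1/5$ and $t/(\theta(1+t))\to1$, this contradicts (12) once $\theta$ is small enough. For such a fixed $\theta$, no subsequence has $J\to0$. ∎
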